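\documentclass[aps,pra,onecolumn,11pt,amsmath,amssymb]{revtex4-2}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}
\title{The infinite series of confinement-induced resonances in quasi-one-dimensional mixtures: positions, widths, and dimer formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the confinement-induced resonances of two atoms in a harmonic waveguide with species-dependent frequencies. For arbitrary masses and any nonzero frequency mismatch, we prove that the coupling strength $g_\mathrm{1D}$ has infinitely many resonances and we determine their asymptotic positions and widths. The fractional width of the $n$th resonance is asymptotic to $(1-x^2)x^{2n}$, where $x=(\Omega-\bar\omega)/(\Omega+\bar\omega)$ and $\bar\omega$ and $\Omega$ are the mass-weighted mean and root mean square of the two frequencies. The law holds at every energy at which a single channel is open. For equal masses and weak mismatch we obtain the lowest resonances in closed form. Finally, we apply the results to $^{87}$Rb-$^{87}$Sr. We recover the numerically predicted association point, show that the zero-energy $g_\mathrm{1D}$ describes the dimer only within about $0.06$~Hz of threshold, and estimate the ramp rate required to form molecules.
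\end{abstract}

\maketitle

\section{Introduction}
Most ultracold gases of polar molecules are assembled from atoms by sweeping a weakly bound state through the scattering threshold, usually with a magnetic field~\cite{Koehler}. For alkali--alkaline-earth pairs the available Feshbach resonances are very narrow~\cite{Barbe}, and it is attractive to move the bound state with the trap instead. Identical atoms in a harmonic waveguide have a single confinement-induced resonance (CIR)~\cite{Olshanii,Bergeman}. Further resonances, at which dimers can be formed, appear when the center-of-mass and relative motions are coupled by anharmonicity~\cite{Sala13,Sala16} or by unequal trap frequencies~\cite{Peano,Melezhik}.

Peano \textit{et al.}~\cite{Peano} reduced the problem with unequal frequencies to the diagonalization of an integral operator, and noted that symmetry allows infinitely many resonances of decreasing width. Oghittu \textit{et al.}~\cite{Oghittu} diagonalized this operator numerically for $^{87}$Rb-$^{87}$Sr. They found a second resonance, reported vanishing widths for the higher ones, and proposed to associate dimers at a strontium trap frequency of $12.418$~kHz. More recent numerical work includes the effective range and quasi-two-dimensional traps~\cite{Shi,Wang}. Series of resonances also occur when only one atom is trapped~\cite{Massignan,Nishida,Yu}. Their positions are known to be approximated by the threshold crossings of a pointlike trapped dimer~\cite{Nishida,Yu}, and Yu and Tan~\cite{Yu} used the oscillator states of this dimer to interpret their computed peak heights. To our knowledge, however, no law for the widths has been derived, and it has not been shown that infinitely many of them are nonzero. The difficulty is that a width is an exponentially small overlap, whereas the pointlike-dimer approximation has power-law errors.

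In this work, we derive the asymptotic width law for the waveguide, including its prefactor. The derivation is a proof, and it does not assume a small mismatch. We complement it with a perturbative solution for the lowest resonances and with a leading-order treatment of the association ramp. No numerical diagonalization is used: the numbers we obtain follow from closed formulas and tabulated values of the Riemann zeta function.

The paper has the following structure. In Sec.~\ref{sec:two} we recall the formulation of Refs.~\cite{Peano,Oghittu} and evaluate the propagator in two Laguerre bases. In Sec.~\ref{sec:series} we state and prove the general results. Section~\ref{sec:weak} treats the lowest resonances of $^{87}$Rb-$^{87}$Sr, Sec.~\ref{sec:exp} discusses dimer formation, and Sec.~\ref{sec:concl} contains our conclusions. Two appendices supply the estimates and the matrix elements.

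\section{Two-body problem}
\label{sec:two}

\subsection{Coupling strength}
Two atoms of masses $m_1$ and $m_2$ move freely along $z$ and are held in isotropic transverse harmonic traps with frequencies $\omega_1\neq\omega_2$. They interact through the zero-range pseudopotential with scattering length $a$. With $\hbar=1$, $M=m_1+m_2$ and $\mu=m_1m_2/M$, we introduce
\begin{equation}
\bar\omega=\frac{m_1\omega_1+m_2\omega_2}{M},\qquad
\Omega^2=\frac{m_1\omega_1^2+m_2\omega_2^2}{M},\qquad
\omega=\frac{\omega_1\omega_2}{\bar\omega},\qquad
a_\perp=\frac{1}{\sqrt{\mu\omega}},
\end{equation}
and the dimensionless parameters
\begin{equation}
\beta=\frac{m_1\omega_1}{M\bar\omega},\qquad
\gamma=\frac{\Omega}{\bar\omega},\qquad
\delta=\gamma^2-1=\frac{m_1m_2(\omega_1-\omega_2)^2}{(M\bar\omega)^2},\qquad
x=\frac{\gamma-1}{\gamma+1}.
\end{equation}
Here $\Omega$ is the trap frequency of a pointlike dimer, and $0<x<1$. The threshold is $E_0=\omega_1+\omega_2$. Writing $\omega_<=\min(\omega_1,\omega_2)$, exactly one channel is open when
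\begin{equation}
p\equiv\frac{E-E_0}{2\omega_<}\in[0,\tfrac12).
\label{eq:window}
\end{equation}

We take from Refs.~\cite{Peano,Oghittu} the following solution of the scattering problem. The even scattering amplitude at relative momentum $k$ is $-1/(1+ika_\mathrm{1D})$, and $g_\mathrm{1D}=-1/(\mu a_\mathrm{1D})$ is given by
\begin{equation}
g_\mathrm{1D}=\frac{2}{\mu a_\perp}\bra{0}(\eta+\Z)^{-1}\ket{0}
=\frac{2}{\mu a_\perp}\sum_{n\ge0}\frac{w_n}{\eta+\lambda_n},\qquad \eta=\frac{a_\perp}{a}.
\label{eq:g1D}
\end{equation}
The operator $\Z$, which is $4\pi a_\perp\widetilde\zeta_E$ in the notation of those works, acts on functions of the scaled transverse position $\mathbf X=\sqrt{M\bar\omega}\,\mathbf R_\perp$ at which the atoms meet. With $\tau=2\omega t$ and $\braket{\mathbf X}{0}=\pi^{-1/2}e^{-X^2/2}$, it reads
\begin{equation}
\Z=\int_0^\infty\frac{d\tau}{\sqrt{\pi\tau}}\Big[e^{(E-E_0)t}\big(K_t-\ket0\bra0\big)-\frac1\tau\Big],
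\label{eq:Z}
\end{equation}
where, for $\xi_i=e^{-\omega_it}$,
\begin{align}
K_t(\mathbf X,\mathbf X')&=\frac{\exp[-f\,(X^2+X'^2)/2+g\,\mathbf X\cdot\mathbf X']}{\pi(1-\xi_1^2)(1-\xi_2^2)},\label{eq:K}\\
f&=\beta\coth\omega_1t+(1-\beta)\coth\omega_2t,\qquad
g=\frac{\beta}{\sinh\omega_1t}+\frac{1-\beta}{\sinh\omega_2t}.\nonumber
\end{align}
Only axially symmetric functions contribute to Eq.~\eqref{eq:g1D}, and we restrict $\Z$ to them. Its eigenvalues are $\lambda_0\ge\lambda_1\ge\dots$, its eigenvectors are $\ket{e_n}$, and the weights $w_n=|\braket{0}{e_n}|^2$ sum to one. A resonance occurs at $a_n=-a_\perp/\lambda_n$ whenever $w_n\neq0$.

\subsection{Propagator in Laguerre bases}
For any $\kappa>0$, the functions $\varphi^\kappa_j=\sqrt{\kappa/\pi}\,L_j(\kappa X^2)e^{-\kappa X^2/2}$ form an orthonormal basis of the axially symmetric sector, with
\begin{equation}
\sum_jy^j\varphi_j^\kappa=\frac{\sqrt{\kappa/\pi}}{1-y}\exp\Big[-\frac{\kappa X^2}{2}\,\frac{1+y}{1-y}\Big].
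\label{eq:gen}
\end{equation}
The matrix element of $K_t$ between two such Gaussians follows from
$\int d^2X\,d^2X'\,e^{-(AX^2+A'X'^2)/2+g\mathbf X\cdot\mathbf X'}=4\pi^2/(AA'-g^2)$. We find
\begin{equation}
\sum_{j,k}y^jy'^k\bra{\varphi_j^\kappa}K_t\ket{\varphi_k^\kappa}
=\frac{P_\kappa}{(1-s_\kappa y)(1-s_\kappa y')-\rho_\kappa^2\,yy'},
\label{eq:genK}
\end{equation}
where $\Delta=f^2-g^2$, $D_\kappa=(f+\kappa)^2-g^2$, and
\begin{equation}
P_\kappa=\frac{4\kappa}{D_\kappa(1-\xi_1^2)(1-\xi_2^2)},\qquad
s_\kappa=\frac{\Delta-\kappa^2}{D_\kappa},\qquad
\rho_\kappa=\frac{2\kappa g}{D_\kappa}.
\label{eq:coeff}
\end{equation}
Expanding Eq.~\eqref{eq:genK} gives
\begin{equation}
\bra{\varphi_j^\kappa}K_t\ket{\varphi_k^\kappa}=P_\kappa\sum_{i}\binom ji\binom ki s_\kappa^{\,j+k-2i}\rho_\kappa^{2i}.
\label{eq:Kjk}
\end{equation}
The sign of $s_\kappa$ is set by $\Delta$. In terms of $S(z)=\sinh z/z$, the addition theorem for $\cosh$ yields
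\begin{equation}
\Delta=1+\delta\,\frac{S^2[(\omega_1-\omega_2)t/2]}{S(\omega_1t)S(\omega_2t)},\qquad\text{so that}\qquad 1<\Delta\le\gamma^2 .
\label{eq:Delta}
\end{equation}
The upper bound holds because $S\ge1$ increases with $|z|$ and $S^2(z/2)\le S(z)$. The two ends of this range single out two bases in which all elements of $K_t$ are nonnegative.

The first is the contact basis $\ket j=\ket{\varphi_j^1}$, which contains $\ket0$. Dropping the index $\kappa=1$ and setting $v=(1-\beta)\xi_1+\beta\xi_2$, we have $f+1\pm g=2(1\mp v)/[(1\mp\xi_1)(1\mp\xi_2)]$, and hence
\begin{equation}
P=\frac1{1-v^2},\qquad s=\beta(1-\beta)(\xi_1-\xi_2)^2P,\qquad \rho=\beta\xi_1+(1-\beta)\xi_2+vs .
\label{eq:contact}
\end{equation}

The second is the dimer basis $\ket{\chi_j}=(-1)^j\ket{\varphi_j^\gamma}$. It consists of the oscillator states with mass $M$ and frequency $\Omega$, and was used for numerical work in Ref.~\cite{Shi}. Here we write $N=P_\gamma$, $\sigma=-s_\gamma\ge0$ and $q=\rho_\gamma^2$. Equations~\eqref{eq:gen} and \eqref{eq:genK} then give
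\begin{equation}
\braket{0}{\chi_j}=\sqrt{1-x^2}\,x^j,\qquad
\sum_jy^j\bra{\chi_j}K_t\ket{\chi_k}=\frac{N\,\psi(y)^k}{1-\sigma y},\qquad
\psi(y)=\sigma+\frac{qy}{1-\sigma y}.
\label{eq:column}
\end{equation}

\section{Series of resonances}
\label{sec:series}

\subsection{General results}
Let us fix arbitrary masses, frequencies $\omega_1\neq\omega_2$, and an energy in the window~\eqref{eq:window}. We show below that $\lambda_n$ is simple for all sufficiently large $n$ and that, as $n\to\infty$,
\begin{align}
\frac{1}{2\mu a_n^2}&=(2n+1)\Omega-E+O(n^{-1}),\label{eq:pos}\\
w_n&=(1-x^2)\,x^{2n}\Big[1+O\big(n^{p-1/2}\sqrt{\ln n}\big)\Big],\label{eq:weight}\\
\frac{a_n'-a_n}{a_n}&=w_n\big[1+O(n^{-1/2})\big].\label{eq:width}
\end{align}
Here $a_n'$ is the zero of $g_\mathrm{1D}$ next to the pole $a_n>0$, so the left-hand side of Eq.~\eqref{eq:width} is the fractional width in the usual Feshbach sense. In particular, \emph{all but finitely many eigenvectors produce a resonance}, and the ratio of consecutive widths tends to
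\begin{equation}
x^2=\Big(\frac{\Omega-\bar\omega}{\Omega+\bar\omega}\Big)^2 .
\end{equation}
Equation~\eqref{eq:pos} supplies an error bound for the familiar threshold condition~\cite{Nishida,Yu}. Equations~\eqref{eq:weight} and \eqref{eq:width} are our main result.

Throughout the proof, $C$ and $c$ denote positive constants that may depend on the masses, frequencies and energy, but not on $t$ or on any index. In the dimer basis we split $\Z=\Z_d+U+B$. The first term is diagonal, with entries
\begin{equation}
d_k=\int_0^1\frac{d\tau}{\sqrt{\pi\tau}}\Big[e^{(E-E_0)t}Nq^k-\frac1\tau\Big]-\frac{2}{\sqrt\pi}.
\label{eq:dk}
\end{equation}
With $d\nu=e^{(E-E_0)t}d\tau/\sqrt{\pi\tau}$ and limits of integration referring to $\tau$, the other two terms are
\begin{equation}
U=\int_0^1d\nu\,\big[K_t-\mathrm{diag}(Nq^k)\big],\qquad
B=\int_1^\infty d\nu\,\big[K_t-\ket0\bra0\big]-\ket0\bra0\int_0^1d\nu .
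\label{eq:UB}
\end{equation}
Both are real and symmetric, and $U_{jk}\ge0$ by Eq.~\eqref{eq:Kjk}. In Appendix~\ref{app:bounds} we prove that $d_k$ is strictly decreasing and that, for some $r\in(x,1)$,
\begin{align}
d_k&=-2\sqrt{\alpha_k}+O(k^{-3/2}),&&\alpha_k=\frac{(2k+1)\Omega-E}{2\omega},\label{eq:b1}\\
\sum_jy^{j-k}U_{jk}&\le C(k+1)^{-3/2},&&y=x\ \text{or}\ y=1,\label{eq:b2}\\
|B_{jk}|&\le C\,r^{-j}x^k\ell_k,&&\ell_k=(k+2)^p\sqrt{\ln(k+2)}.\label{eq:b3}
\end{align}

\subsection{Resonance positions}
The geometric mean of Eq.~\eqref{eq:b3} and its transpose gives $|B_{jk}|\le C(x/r)^{(j+k)/2}\sqrt{\ell_j\ell_k}$. Together with Eq.~\eqref{eq:b2} at $y=1$, this shows that $W=U+B$ satisfies
\begin{equation}
\|W\chi_k\|\le C(k+1)^{-3/2}.
\label{eq:Wcol}
\end{equation}
Thus $W$ is a Hilbert-Schmidt operator, and $\Z$ is self-adjoint on the domain of $\Z_d$, bounded above, and has a discrete spectrum.

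Let $I_n$ be the closed interval between $(d_n+d_{n+1})/2$ and $(d_n+d_{n-1})/2$. Monotonicity and Eq.~\eqref{eq:b1} imply $d_k-d_{k+1}\ge c/\sqrt{k+1}$ for all $k$. For $z\in I_n$ we therefore have
\begin{equation}
|z-d_k|\ge c\sqrt n\quad(k\le n/2),\qquad\qquad |z-d_k|\ge c/\sqrt n\quad(k\neq n).
\label{eq:gaps}
\end{equation}
Let $Q_n=1-\ket{\chi_n}\bra{\chi_n}$. Bounding the operator norm by the Hilbert-Schmidt norm, we obtain
\begin{equation}
\big\|WQ_n(z-\Z_d)^{-1}\big\|^2\le\frac Cn\sum_{k\le n/2}(k+1)^{-3}+Cn\sum_{k>n/2}(k+1)^{-3}\le\frac Cn .
\label{eq:res}
\end{equation}
At the endpoints of $I_n$ the second inequality in Eq.~\eqref{eq:gaps} also holds for $k=n$, so $Q_n$ can be omitted there. For large $n$, the endpoints are then not eigenvalues of $\Z_d+\theta W$ for any $\theta\in[0,1]$. The ordered eigenvalues are continuous in $\theta$, and so $I_n$ contains $\lambda_n$ and no other eigenvalue of $\Z$.

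By Eq.~\eqref{eq:Wcol}, $\|(\Z-d_n)\chi_n\|=O(n^{-3/2})$, so some eigenvalue lies within this distance of $d_n$. It belongs to $I_n$, whence $\lambda_n=d_n+O(n^{-3/2})$. Since $1/(2\mu a_n^2)=\omega\lambda_n^2/2$, Eq.~\eqref{eq:pos} follows from Eq.~\eqref{eq:b1}.

\subsection{Resonance widths}
Let $u_j=\braket{\chi_j}{e_n}$, chosen real with $u_n\ge0$. The eigenvalue equation is
\begin{equation}
(\lambda_n-d_j)u_j=\sum_k(U_{jk}+B_{jk})u_k .
\label{eq:eig}
\end{equation}
The adjoint of Eq.~\eqref{eq:res} gives $\|Q_ne_n\|\le Cn^{-1/2}$, and hence $u_n=1+O(n^{-1})$. This alone does not determine the overlap
\begin{equation}
\braket0{e_n}=\sqrt{1-x^2}\,x^n\Big[u_n+\sum_{j\neq n}x^{j-n}u_j\Big],
\label{eq:overlap}
\end{equation}
because the components with $j<n$ are multiplied by exponentially large factors. We control them with an exponentially weighted norm, in the spirit of Combes and Thomas~\cite{Combes}.

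Define $\tilde u_j=x^{j-n}|u_j|$ and the finite sum $T=\sum_{j<n}\tilde u_j$. For $j>n$ the weights decay geometrically, so
\begin{equation}
\sum_{j>n}\tilde u_j\le Cn^{-1/2},\qquad \sum_k\tilde u_k\le C(1+T),\qquad \sum_k\ell_k\tilde u_k\le C\ell_n(1+T).
\label{eq:upper}
\end{equation}
From Eq.~\eqref{eq:eig},
\begin{equation}
T\le\sum_k\tilde u_k\sum_{j<n}\frac{x^{j-k}(U_{jk}+|B_{jk}|)}{|\lambda_n-d_j|}.
\label{eq:T}
\end{equation}
We bound the inner sum using Eq.~\eqref{eq:gaps}. By Eq.~\eqref{eq:b3}, the contribution of $B$ is at most
\begin{equation}
C\ell_k\sum_{j<n}\frac{(x/r)^j}{|\lambda_n-d_j|}\le C\ell_k\big[n^{-1/2}+n^{1/2}(x/r)^{n/2}\big]\le C\ell_k\,n^{-1/2}.
\end{equation}
For $U$ there are three cases. If $k\ge n/4$, Eq.~\eqref{eq:b2} at $y=x$ bounds the inner sum by $Cn^{1/2}n^{-3/2}$. If $k<n/4$, the same equation bounds the terms with $j\le n/2$ by $Cn^{-1/2}$. In the remaining terms $j-k>n/4$, and Eq.~\eqref{eq:b2} at $y=1$ bounds their sum by $Cn^{1/2}x^{n/4}$. The contribution of $U$ is thus at most $Cn^{-1/2}$ for every $k$.

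Inserting these bounds and Eq.~\eqref{eq:upper} into Eq.~\eqref{eq:T}, we arrive at
\begin{equation}
T\le C\ell_n n^{-1/2}(1+T).
\end{equation}
Since $p<1/2$, the prefactor tends to zero. As $T$ is finite, it follows that $T=O(\ell_nn^{-1/2})$. The bracket in Eq.~\eqref{eq:overlap} is therefore $1+O(\ell_nn^{-1/2})$, which proves Eq.~\eqref{eq:weight}.

It remains to locate the zero of $g_\mathrm{1D}$. Take $-\eta\in I_n$, so that $\eta$ is of order $\sqrt n$. For $m\le n/2$ we have $|\eta+\lambda_m|\ge c\sqrt n$, because $|\lambda_m-d_m|\le\|W\|$. Replacing $1/(\eta+\lambda_m)$ by $1/\eta$ in these terms of Eq.~\eqref{eq:g1D} costs at most $Cn^{-1}\sum_mw_m|\lambda_m|$, and this sum converges by Eq.~\eqref{eq:weight}. The terms with $m>n/2$ and $m\neq n$ are exponentially small. Using $\sum_mw_m=1$, we obtain
\begin{equation}
\frac{\mu a_\perp}{2}\,g_\mathrm{1D}=\frac{w_n}{\eta+\lambda_n}+\frac1\eta\big[1+O(n^{-1/2})\big].
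\end{equation}
The left-hand side is monotonic between poles. It thus has exactly one zero in this interval, at $\eta+\lambda_n=-w_n\eta\,[1+O(n^{-1/2})]$. This is Eq.~\eqref{eq:width}.

\subsection{The first zero of $g_\mathrm{1D}$}
The argument above does not exclude that an individual low-lying state decouples. We now show that this never happens to the state proposed for association in Ref.~\cite{Oghittu}. Let $\Z'$ be the restriction of $\Z$ to the span of $\ket j$ with $j\ge1$. Block inversion of Eq.~\eqref{eq:g1D} gives
\begin{equation}
a_\mathrm{1D}=-\frac{a_\perp}{2}\Big[\eta+\Z_{00}-\bra0\Z(\eta+\Z')^{-1}\Z\ket0\Big],
\label{eq:schur}
\end{equation}
where from here on $\Z_{jk}$ refers to the contact basis. By Eqs.~\eqref{eq:Kjk} and \eqref{eq:contact}, $\Z_{jk}>0$ for all $j\neq k$, so the Perron-Frobenius argument applies. Indeed, replacing the components of a vector by their moduli cannot lower the expectation value of $\Z'$. It also preserves the form domain, which is that of the fourth root of an oscillator Hamiltonian. The largest eigenvalue $\lambda'$ of $\Z'$ therefore has a nonnegative eigenvector $\ket{e'}$. The eigenvalue equation forbids a vanishing component, so $\lambda'$ is simple and
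\begin{equation}
V=\bra0\Z\ket{e'}>0 .
\end{equation}
For every mismatch, $a_\mathrm{1D}$ thus has a pole at $\eta=-\lambda'$, with residue $a_\perp V^2/2$. At $E=E_0$ this is the point where the first center-of-mass excited dimer reaches threshold.

\section{Lowest resonances of the $^{87}$Rb-$^{87}$Sr mixture}
\label{sec:weak}
We now set $m_1=m_2$ and $E=E_0$, and use ordinary perturbation theory in $\delta=[(\omega_2-\omega_1)/(\omega_2+\omega_1)]^2$. Let $z_l=\zeta(l+1/2)$, so that
\begin{equation}
(z_0,z_1,z_2,z_3,z_4)=(-1.460355,\ 2.612375,\ 1.341487,\ 1.126734,\ 1.054708).
\end{equation}
Appendix~\ref{app:exp} gives
\begin{align}
\Z_{00}&=z_0+\tfrac3{16}z_1\delta,\qquad \Z_{01}=\tfrac3{16}z_1\delta,\qquad \Z_{12}=\tfrac38(z_1-z_2)\delta,\nonumber\\
\Z_{11}&=z_0-\tfrac1{16}(7z_1+6z_2)\delta-\tfrac1{512}(224z_1+209z_2+35z_3-490z_4)\delta^2,\label{eq:elements}\\
\Z_{22}&=z_0-1-\tfrac1{16}(17z_1+24z_2-41)\delta,\qquad \Z_{02}=\tfrac{105}{512}(z_2-z_3)\delta^2,\nonumber
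\end{align}
each up to the next power of $\delta$. In general $\Z_{jk}=O(\delta^{|j-k|})$.

\subsection{Resonance doublet}
The states $\ket0$ and $\ket1$ are degenerate at $\delta=0$, and their splitting and coupling are both of order $\delta$. Diagonalizing this block, we find
\begin{equation}
\lambda_0=z_0+0.597\,\delta+O(\delta^2),\qquad \lambda_1=z_0-1.753\,\delta+O(\delta^2),
\end{equation}
and
\begin{equation}
w_1=\sin^2\vartheta+O(\delta)=0.0455+O(\delta),\qquad \tan2\vartheta=\frac{3z_1}{5z_1+3z_2}.
\end{equation}
The weight of the second resonance therefore does not vanish as $\delta\to0^+$. Instead, the resonance merges with the main one. Reference~\cite{Oghittu} conjectured that the main resonance involves a mixture of relative and center-of-mass excitations. We find that this is so, with $\ket{e_0}\to\cos\vartheta\ket0+\sin\vartheta\ket1$.

\subsection{Association point and third resonance}
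The operator $\Z'$ has no such degeneracy, and $\Z_{11}-\Z_{22}=1+O(\delta)$. Hence $\lambda'=\Z_{11}+\Z_{12}^2+O(\delta^3)$, and the first zero of $g_\mathrm{1D}$ lies at
\begin{equation}
\frac{a_\perp}{a}=1.46035+1.64597\,\delta+0.53102\,\delta^2+O(\delta^3).
\label{eq:zero}
\end{equation}
Following Ref.~\cite{Oghittu}, let species 1 be strontium, with $\omega_2/\omega_1=1.82$ and $a=1420$ Bohr radii. Then $\delta=0.084553$ and $a_\perp=1.24477\,\ell_{\perp,1}$, where $\ell_{\perp,1}=(m_1\omega_1)^{-1/2}$. Equation~\eqref{eq:zero} gives
\begin{equation}
a=0.7764\,\ell_{\perp,1},\qquad \omega_1/2\pi=12.41\ \mathrm{kHz}.
\end{equation}
The numerical values in Ref.~\cite{Oghittu} are $0.77647\,\ell_{\perp,1}$ and $12.418$~kHz, which provides an independent check of our kernel and expansion.

For the third resonance, $\lambda_2=\Z_{22}+O(\delta^2)$ corresponds to $\omega_1/2\pi\approx4.5$~kHz. To leading order its eigenvector has components $-\Z_{12}$ on $\ket1$ and $\Z_{01}\Z_{12}-\Z_{02}$ on $\ket0$, so that
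\begin{equation}
w_2\simeq(\Z_{01}\Z_{12}-\Z_{02})^2=0.036\,\delta^4\approx2\times10^{-6}.
\end{equation}
This is about nine times the asymptotic value $x^4\simeq(\delta/4)^4$, so the prefactor in Eq.~\eqref{eq:weight} should not be used for the lowest $n$. The limiting ratio of consecutive widths is $x^2=4.1\times10^{-4}$, which explains why only two resonances were resolved in Ref.~\cite{Oghittu}. For comparison, a mass ratio of $8.8$ with equal oscillator lengths, as for Li-Cr in Ref.~\cite{Shi}, gives $x^2=0.06$ in the zero-range limit.

\section{Relation to experiments}
\label{sec:exp}
We finally consider the ramp that forms the dimers. The formulas of this section are leading-order estimates for equal masses, $\delta\ll1$, and energies $\mathcal E=E-E_0$ small compared with $\omega$. Like Ref.~\cite{Oghittu}, they neglect the range of the interaction and the anharmonicity of the trap.

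At $\delta=0$, $\lambda'$ is the Hurwitz zeta function $\zeta(1/2,1-\mathcal E/2\omega)$, so $d\lambda'/dE=z_1/4\omega$. With $V\simeq\Z_{01}$, Eq.~\eqref{eq:schur} becomes
\begin{equation}
a_\mathrm{1D}(\mathcal E)\simeq\frac{\mathcal G}{\mathcal E-\mathcal E_m},\qquad
\mathcal G=\frac{9z_1}{128}\,\delta^2a_\perp\omega,\qquad
\mathcal E_m=-\frac{4\omega}{z_1}\big[\eta+\lambda'(E_0)\big].
\label{eq:pole}
\end{equation}
We have dropped a background term, which is small compared with $a_\perp$ because the main resonance is nearby. Bound states obey $a_\mathrm{1D}=(2\mu|\mathcal E|)^{-1/2}$, that is,
\begin{equation}
-\mathcal E_m=|\mathcal E|+\sqrt{E_*|\mathcal E|},\qquad E_*=2\mu\mathcal G^2=0.0675\,\delta^4\omega .
\end{equation}
Evaluating $g_\mathrm{1D}$ at threshold amounts to omitting the term $|\mathcal E|$, which is allowed only for $|\mathcal E|\ll E_*$. A strong energy dependence near such resonances has been seen numerically~\cite{Wang}. For $^{87}$Rb-$^{87}$Sr, where $\omega/2\pi=16.0$~kHz, we obtain $E_*/2\pi\approx0.06$~Hz. This is far below realistic axial frequencies, so the trapped spectrum has to be computed with Eq.~\eqref{eq:pole} rather than with the threshold value used in Ref.~\cite{Oghittu}.

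Let us add a common axial frequency $\omega_z$, with $E_*\ll\omega_z\ll\omega$ and $\ell_z=(\mu\omega_z)^{-1/2}$. The even relative levels satisfy~\cite{Busch,Idziaszek}
\begin{equation}
\frac{a_\mathrm{1D}(\mathcal E)}{\ell_z}=\frac{\Gamma(1/4-\mathcal E/2\omega_z)}{2\Gamma(3/4-\mathcal E/2\omega_z)}.
\end{equation}
The left-hand side is small unless $\mathcal E$ is close to $\mathcal E_m$, so the lowest atomic level is that of impenetrable particles, $\mathcal E=3\omega_z/2$. Near it the right-hand side equals $(\sqrt\pi/2)(\mathcal E/\omega_z-3/2)$. We obtain an avoided crossing,
\begin{equation}
\big(\mathcal E-\tfrac32\omega_z\big)(\mathcal E-\mathcal E_m)=J^2,\qquad
J=\frac38\Big(\frac{z_1}{\sqrt\pi}\Big)^{1/2}\delta\,\omega\Big(\frac{\omega_z}{\omega}\Big)^{3/4}
=0.455\,\delta\,\omega^{1/4}\omega_z^{3/4}.
\label{eq:J}
\end{equation}
The neglected corrections are of relative order $\delta$, $(\omega_z/\omega)^{1/2}$ and $J/\omega_z$. An axial mismatch of the same size as the transverse one couples to the axial center of mass with odd parity, and so changes $J$ only at relative order $\delta$.

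At fixed $a$ and frequency ratio, $\eta\propto\omega^{-1/2}$ and $d\mathcal E_m/d\omega\simeq2|z_0|/z_1=1.12$. For a linear ramp toward weaker confinement, the Landau-Zener formula~\cite{Koehler} gives the association probability
\begin{equation}
P_\mathrm{mol}=1-\exp\Big(-\frac{2\pi J^2}{1.12\,|\dot\omega|}\Big).
\end{equation}
For $\omega_z/2\pi=100$~Hz we find $J/2\pi\approx14$~Hz, and $P_\mathrm{mol}=0.99$ requires $|\dot\omega_1|/2\pi\lesssim1.1$~kHz/s. Because the ramp must cover several times $J$, its duration has to be long compared with $1/J\approx12$~ms. This is stricter than the scale $1/\omega_z\approx1.6$~ms suggested in Ref.~\cite{Oghittu}. The allowed rate grows as $\omega_z^{3/2}$, which favors a tight axial trap.

\section{Conclusions}
\label{sec:concl}
We proved that any mismatch between the transverse frequencies of two atoms produces an infinite series of CIRs, and we obtained the asymptotic position and width of its members, Eqs.~\eqref{eq:pos}--\eqref{eq:width}. The widths decay geometrically, at a rate fixed by the mean and the root mean square of the two frequencies. We also proved that the first excited dimer is always coupled to the open channel. For $^{87}$Rb-$^{87}$Sr, perturbation theory gives the resonance doublet and the association point in closed form, together with an estimate of the gap that limits the ramp speed.

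The constants in our error bounds are not explicit, and we have not shown that every one of the finitely many remaining low-lying states is coupled. It would also be of interest to extend the width law to quasi-two-dimensional traps and to energies at which several channels are open.

\appendix

\section{Bounds on the matrix elements in the dimer basis}
\label{app:bounds}
Here we prove Eqs.~\eqref{eq:b1}--\eqref{eq:b3}. From Eqs.~\eqref{eq:coeff} and \eqref{eq:Delta} and $f>1$, we have $0\le\sigma<\gamma/(\gamma+2)$. Thus $(1-\sigma y)^{-1}$ is uniformly bounded for $|y|\le1$. The Taylor coefficients of $\psi$ are nonnegative, so $|\psi(y)|\le\psi(|y|)$ there.

For $t\to0$ we have $f=1/(\bar\omega t)+O(t)$ and $\Delta=\gamma^2+O(t^2)$. It follows that $D_\gamma=2\gamma(f+\gamma)+O(t^2)$ and $q=[1+O(t^3)](f-\gamma)/(f+\gamma)$. Hence
\begin{equation}
\sigma=O(t^3),\qquad q=e^{-2\Omega t+O(t^3)},\qquad N=\tau^{-1}e^{(E_0-\Omega)t+O(t^2)}.
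\label{eq:small}
\end{equation}
For $t\to\infty$, both $f-1$ and $g^2$ are $O(e^{-2\omega_<t})$, and therefore
\begin{equation}
|\sigma-x|+q+|N-(1-x^2)|\le Ce^{-2\omega_<t}\qquad(\tau\ge1).
\label{eq:large}
\end{equation}

We need two properties of $\psi$. The vector $\sum_jy^j\chi_j$ is proportional to $e^{-hX^2/2}$ with $h=\gamma(1-y)/(1+y)$. The points $y=x$ and $y=1$ correspond to $h=1$ and $h=0$. By Eq.~\eqref{eq:column} and the symmetry of $K_t$, the propagator maps this Gaussian to a multiple of the one labeled by $\psi(y)$. Direct integration of Eq.~\eqref{eq:K} shows that the new exponent is $h'=(\Delta+fh)/(f+h)$, so that
\begin{equation}
h'-h=\frac{\Delta-h^2}{f+h},\qquad h'-1=\frac{\Delta-1-(f-1)(1-h)}{f+h}.
\label{eq:hmap}
\end{equation}
For $h=0$ and $h=1$, the first expression is positive for all $t$. It vanishes linearly as $t\to0$, since $\gamma>1$. Hence
\begin{equation}
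q\le\psi(y)/y\le e^{-c\tau}\qquad(0<\tau\le1,\ \ y=x\ \text{or}\ y=1).
\label{eq:contract}
\end{equation}
Next, the ratio $(\Delta-1)/(f-1)$ is continuous and positive. As $t\to\infty$ it tends to $2(1-\beta)$ if $\omega_1<\omega_2$, and to $2\beta$ otherwise. It is thus bounded away from zero for $\tau\ge1$. By the second expression in Eq.~\eqref{eq:hmap}, there is a fixed $h\in(0,1)$ for which $h'\ge1$ at all $\tau\ge1$. Calling $r\in(x,1)$ the corresponding value of $y$, we conclude that
\begin{equation}
|\psi(y)|\le x\qquad(\tau\ge1,\ \ |y|\le r).
\label{eq:disk}
\end{equation}

We start with $d_k$, which decreases strictly because $0<q<1$. The inequality $|A^k-A'^k|\le k|A-A'|\max(|A|,|A'|)^{k-1}$, together with Eqs.~\eqref{eq:small} and \eqref{eq:contract}, gives for $\tau\le1$
\begin{equation}
\big|e^{(E-E_0)t}Nq^k-\tau^{-1}e^{-\alpha_k\tau}\big|\le C(\tau+k\tau^2)e^{-ck\tau}.
\end{equation}
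Integrated against $d\tau/\sqrt{\pi\tau}$, this error is $O(k^{-3/2})$. Extending the integral of $e^{-\alpha_k\tau}/\tau$ to infinity adds an exponentially small term, and $\int_0^\infty d\tau\,(e^{-\alpha\tau}-1)/\sqrt{\pi\tau^3}=-2\sqrt\alpha$. This proves Eq.~\eqref{eq:b1}.

For $U$, Eq.~\eqref{eq:column} yields
\begin{equation}
\sum_jy^{j-k}U_{jk}=\int_0^1d\nu\,N\Big[\frac{[\psi(y)/y]^k}{1-\sigma y}-q^k\Big].
\end{equation}
At $y=x$ and $y=1$ we have $\psi(y)/y-q=O(\tau^3)$. By Eq.~\eqref{eq:contract}, the bracket is then at most $C(k+1)\tau^3e^{-ck\tau}$. Since $N\le C/\tau$, integration gives Eq.~\eqref{eq:b2}.

For $B$, the $k$th column of $K_t-\ket0\bra0$ has the generating function
\begin{equation}
F_k(y)=\frac{N\psi(y)^k}{1-\sigma y}-\frac{(1-x^2)x^k}{1-xy}.
\end{equation}
Let $|y|=r$ and $\tau\ge1$. Equation~\eqref{eq:disk} gives $|F_k|\le Cx^k$ and $|\psi^k-x^k|\le kx^{k-1}|\psi-x|$. Combining these with Eq.~\eqref{eq:large} and applying Cauchy's estimate for Taylor coefficients, we obtain
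\begin{equation}
\big|\bra{\chi_j}(K_t-\ket0\bra0)\ket{\chi_k}\big|\le Cr^{-j}x^k\min\{1,(k+2)e^{-2\omega_<t}\}.
\end{equation}
We integrate against $d\nu=e^{2p\omega_<t}d\tau/\sqrt{\pi\tau}$ and split the range at $2\omega_<t=\ln(k+2)$. Apart from the factor $r^{-j}x^k$, the lower part is at most $C\ell_k$ and the upper part at most $C(k+2)^p$. The last term of $B$ in Eq.~\eqref{eq:UB} has entries bounded by $Cx^{j+k}\le Cr^{-j}x^k$. This proves Eq.~\eqref{eq:b3}.

\section{Matrix elements for weak mismatch}
\label{app:exp}
Take $m_1=m_2$, $E=E_0$ and $\bar\omega=1$, so that $\omega_{1,2}=1\mp\epsilon$, $\delta=\epsilon^2$ and $\omega=1-\delta$. Equation~\eqref{eq:contact} becomes
\begin{equation}
v=e^{-t}(\cosh\epsilon t+\epsilon\sinh\epsilon t),\quad
s=(1-\delta)Pe^{-2t}\sinh^2\epsilon t,\quad
\rho=e^{-t}(\cosh\epsilon t-\epsilon\sinh\epsilon t)+vs .
\end{equation}
With $b=1/(e^{2t}-1)$, we find $s=\delta t^2b+O(\delta^2)$ and, up to $O(\delta^3)$,
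\begin{align}
P&=(1+b)\big[1+\delta\,b(t^2+2t)+\delta^2\big\{b(\tfrac13t^4+\tfrac43t^3+t^2)+b^2(t^2+2t)^2\big\}\big],\nonumber\\
\rho^2&=e^{-2t}\big[1+\delta(t^2-2t+2bt^2)+\delta^2\big\{\tfrac13t^4-\tfrac43t^3+t^2+b(\tfrac83t^4-2t^2)+b^2(3t^4+4t^3)\big\}\big].
\end{align}
Equation~\eqref{eq:Kjk} then gives, to the orders needed,
\begin{align}
K_{00}-1&=b+\delta\,b(1+b)(t^2+2t),\qquad K_{01}=\delta\,t^2b(1+b),\qquad K_{12}=2\delta\,t^2b^2,\nonumber\\
K_{02}&=\delta^2t^4b^2(1+b),\qquad K_{22}=be^{-2t}\big[1+\delta\{2t^2-4t+b(5t^2+2t)\}\big],\nonumber\\
K_{11}&=b+\delta\big[b(t^2-2t)+b^2(3t^2+2t)\big]\nonumber\\
&\quad+\delta^2\big[b(\tfrac13t^4-\tfrac43t^3+t^2)+b^2(5t^4+\tfrac43t^3-5t^2)+b^3(7t^4+12t^3+4t^2)\big].
\end{align}
Equation~\eqref{eq:Z} reads $\Z_{jk}=\sqrt{1-\delta}\;\mathcal I[K_{jk}-\delta_{j0}\delta_{k0}]$. Here $\mathcal I[F]$ is the finite part of $\int_0^\infty dt\sqrt{2/\pi t}\,F(t)$, which implements the subtraction of $1/\tau$. We expand $b^m=\sum_{j\ge m}\binom{j-1}{m-1}e^{-2jt}$ and use
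\begin{equation}
\mathcal I[t^le^{-2jt}]=c_l\,j^{-l-1/2},\qquad (c_0,\dots,c_4)=\big(1,\tfrac14,\tfrac3{16},\tfrac{15}{64},\tfrac{105}{256}\big).
\end{equation}
The finite part corresponds to the analytic continuation of the sums over $j$, so that
\begin{equation}
\mathcal I[t^lb]=c_lz_l,\qquad \mathcal I[t^lb^2]=c_l(z_{l-1}-z_l),\qquad \mathcal I[t^lb^3]=\tfrac12c_l(z_{l-2}-3z_{l-1}+2z_l).
\end{equation}
For $K_{22}$ we use $be^{-2t}=\sum_{j\ge2}e^{-2jt}$ and $b^2e^{-2t}=\sum_{j\ge2}(j-2)e^{-2jt}$. The longest of the resulting expressions is
\begin{align}
\mathcal I[K_{11}]&=z_0+\delta\big(\tfrac12z_0-\tfrac7{16}z_1-\tfrac38z_2\big)\nonumber\\
&\quad+\delta^2\big(\tfrac38z_0-\tfrac{21}{32}z_1-\tfrac{305}{512}z_2-\tfrac{35}{512}z_3+\tfrac{245}{256}z_4\big).
\end{align}
Multiplication by $\sqrt{1-\delta}$ yields Eq.~\eqref{eq:elements}.

\end{document}
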